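\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Orth}{\mathrm{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Powers of quadrics of subgeneric rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Expressions of a power of a quadratic form as a sum of powers of linear forms have been studied since the early work on Waring's problem. Buczy\'nski, Han, Mella and Teitler asked when such a power needs fewer summands than a general form. Flavi conjectured that, in a fixed number of variables, all high powers need more. We show that the rank of $(x_1^2+\dots+x_n^2)^s$ is smaller than the generic rank for all but finitely many pairs $(n,s)$ with $n\ge4$ and $s\ge2$. There is no exception with $n\ge140$, and for high powers the ratio of the two ranks is exponentially small in $n$. We also find infinitely many subgeneric powers of a ternary quadric. Hence the conjecture fails for every $n\ge3$.
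\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Identities that write a power of the quadric $q_n=x_1^2+\dots+x_n^2$ as a sum of powers of linear forms go back to the 19th century, and Hilbert based his solution of Waring's problem on them \cite{Hil}. Those with real linear forms and positive coefficients correspond to cubature formulas on the sphere and to isometric embeddings of Euclidean space in $\ell_{2s}$, see \cite{Rez}. We are interested in their length over the complex numbers.

The \emph{rank} of a form $F\in\C[x_1,\dots,x_n]$ of degree $d$ is the least $r$ such that $F$ is a linear combination of $r$ powers of linear forms. Each summand depends on $n$ parameters, so the rank of a general form is at least
\[
 g(n,d)=\frac1n\binom{n+d-1}{d}.
\]
For $d\ge5$ this \emph{generic rank} equals $\lceil g(n,d)\rceil$, by the theorem of Alexander and Hirschowitz \cite{AH}. A form is \emph{subgeneric} or \emph{supergeneric} if its rank is smaller or larger than the generic rank. The same count of parameters is the usual benchmark for cubature formulas, see \cite{McL}.

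Buczy\'nski, Han, Mella and Teitler asked for which $n$ and $s$ the form $q_n^s$ is subgeneric \cite[Section~4.5]{BHMT}. They had shown that for $n\ge3$ every component of the locus of forms of maximal rank has dimension at least $\binom{n+1}{2}-1$, and that only the powers of quadrics could give equality \cite[Theorem~4.1]{BHMT}. Flavi proved in \cite{Fla1} that $q_n^s$ is subgeneric when $s\ge2$ and $n>(2s-1)^2$, and that its rank has order $n^s$ when $s$ is fixed. Dillon obtained the corresponding order of magnitude for spherical designs with signed weights \cite{Dil}. For the opposite range Flavi conjectured that, for fixed $n$, the form $q_n^s$ is supergeneric when $s$ is large enough \cite[end of Section~1.2]{Fla2}. Supergeneric powers do occur: $q_n^2$ has rank $\binom{n+1}{2}+1$ for $n=4,5,6$, see \cite{Fla2}.

In this paper we answer the question for $n\ge4$ up to finitely many cases, and we disprove the conjecture for each $n\ge3$. Section~\ref{prelim} contains the facts on apolarity and invariants that we need. The four parts of the following theorem are proved in Sections~\ref{many}, \ref{circle}, \ref{quaternary} and~\ref{ternary}.

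\begin{theorem}\label{thm:main}
The inequality $\rank(q_n^s)<g(n,2s)$ holds for all but finitely many pairs $(n,s)$ with $n\ge4$ and $s\ge2$. For $n=3$ it holds for infinitely many $s$. More precisely:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} If $n\ge140$, the inequality holds for every $s\ge2$. Moreover, if $n\ge3$ and $s\ge50n$, then
\[
 \rank(q_n^s)\le 6\,n^{3/2}\,(7/8)^{\lfloor n/2\rfloor}\,g(n,2s).
\]
\item\label{B} For each $n\ge5$ there is a constant $c_n<1$ such that $\rank(q_n^s)\le c_n\,g(n,2s)$ for all large $s$.
\item\label{C} If $b=\lfloor s/4\rfloor$, then
\[
 \rank(q_4^s)\le\bigl(\lfloor s/2\rfloor+1\bigr)\bigl(b^2+(s+1-b)^2\bigr)=\bigl(\tfrac{15}{16}+o(1)\bigr)\,g(4,2s).
\]
\item\label{D} If $s=3\cdot2^m-1$ with $m\ge2$, then
\[
 \rank(q_3^s)\le\frac{2s(s+1)}{3}+3=g(3,2s)-\frac{s-8}{3}.
\]
\end{enumerate}
\end{theorem}

The first assertion follows from \ref{A}, together with \ref{B} and \ref{C} for the finitely many remaining values of $n$. The decompositions in \ref{A} have real linear forms and real coefficients, but we do not claim that the coefficients are positive. We do not determine the finite set of exceptions, and for $n=3$ we leave open the exponents not covered by \ref{D}.

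Our decompositions of high powers are unions of orbits of a finite group whose order grows with $s$. In five or more variables the group is dihedral, or a product of dihedral groups, and the saving comes from points on mirrors, whose orbits are half as large as the others. In three and four variables the group is abelian, and the position of the orbits is found by factoring a polynomial in one variable.

Besides classical facts, we use one result on interpolation, in the proof of~\ref{B}.

\begin{theorem}[{Laface and Postinghel \cite[Theorem~2.1]{LP}}]\label{thm:LP}
Let $d_1\le\dots\le d_k$ be positive integers. The space of forms of multidegree $(d_1,\dots,d_k)$ on $(\pr^1)^k$ that are singular at $r$ general points has dimension
\[
 \max\Bigl\{0,\ \prod_{i=1}^k(d_i+1)-(k+1)r\Bigr\},
\]
except possibly when the multidegree is $(2,2a)$, $(1,1,2a)$, $(2,2,2)$ or $(1,1,1,1)$, with $a$ a positive integer.
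\end{theorem}

\section{Apolarity for invariant forms}\label{prelim}

Let $T=\C[\xi_1,\dots,\xi_n]$ be the ring of polynomial functions on $\C^n$, and for $p\in\C^n$ let $\ell_p=\sum p_ix_i$. A form $F$ of degree $d$ defines a linear functional
\[
 \lambda_F\colon T_d\longrightarrow\C,\qquad h\longmapsto\frac1{d!}\,h(\partial/\partial x_1,\dots,\partial/\partial x_n)F.
\]
The map $F\mapsto\lambda_F$ is an isomorphism onto $T_d^*$, and it sends $\ell_p^d$ to the evaluation $\ev_p$. Let $\Lambda\in T_{2s}^*$ be the mean value over the real unit sphere. The corresponding form is nonzero and invariant under the real orthogonal group $\Orth(n)$. So $\Lambda$ is a nonzero multiple of $\lambda_{q_n^s}$.

\begin{definition}
Let $L$ be a finite-dimensional space of functions, and let $\lambda\in L^*$. A finite set $\Gamma$ is \emph{apolar} to $\lambda$ if $\lambda$ annihilates every function in $L$ that vanishes on $\Gamma$. Equivalently, $\lambda$ is a linear combination of the $\ev_p$ with $p\in\Gamma$.
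\end{definition}

For $L=T_d$ this is classical apolarity \cite[Lemma~1.15]{IK}. For other linear systems, in particular on toric varieties, it is the reduced case of the notion in \cite{GRV}. The reduction to invariants is due to Sobolev \cite{Sob}.

\begin{lemma}\label{lem:average}
Let $G\subseteq\Orth(n)$ be a finite group that fixes $F$, and let $\Gamma\subseteq\C^n\setminus\{0\}$ be apolar to the restriction of $\lambda_F$ to $T_d^G$. Then $\rank(F)$ is at most the number of points of the image of $G\Gamma$ in $\pr^{n-1}$.
\end{lemma}

\begin{proof}
Write $\lambda_F=\sum_{p\in\Gamma}w_p\ev_p$ on $T_d^G$. The functionals $\lambda_F$ and $|G|^{-1}\sum_{\gamma\in G}\sum_pw_p\ev_{\gamma p}$ are invariant and agree on $T_d^G$, so they agree on $T_d$. Proportional points give proportional powers.
\end{proof}

If $F$ and $\Gamma$ are real, then taking real parts gives a decomposition with real coefficients.

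On a plane we use the coordinates $u=\xi_1+\sqrt{-1}\,\xi_2$ and $v=\xi_1-\sqrt{-1}\,\xi_2$. For even $N$, the dihedral group $D_N\subseteq\Orth(2)$ of order $2N$ consists of the maps that send $(u,v)$ to $(\zeta u,\zeta^{-1}v)$ or to $(\zeta v,\zeta^{-1}u)$, where $\zeta^N=1$. Its ring of invariants is freely generated by
\[
 R=uv\qquad\text{and}\qquad Y=(u^N+v^N)/2,
\]
and $(R,Y)\colon\C^2\to\C^2$ is surjective. At a real point with polar angle $\vartheta$ we have $Y=R^{N/2}\cos N\vartheta$. If $Y=\pm R^{N/2}$, then $u^N=v^N$, so the point is fixed by a reflection and its orbit has at most $N$ elements.

For a Laurent series in $t^{-1}$, we write $\res$ for the coefficient of $t^{-1}$. We expand rational functions at infinity. If the polynomial $P$ has simple roots $t_1,\dots,t_M$, then
\begin{equation}\label{eq:res}
 \res\frac hP=\sum_{i=1}^M\frac{h(t_i)}{P'(t_i)}\qquad\text{for every polynomial }h.
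\end{equation}
The next lemma is a complex analogue of the Fej\'er--Riesz factorization.

\begin{lemma}\label{lem:factor}
Let $P$ have degree $M$ and simple roots $t_1,\dots,t_M$. Let $\kappa_1,\dots,\kappa_M\in\C^*$ and $0\le b<M$. Suppose that there is a polynomial $C$ of degree at most $2(M-1-b)$ with $C(t_i)=\kappa_iP'(t_i)^2$ for all $i$. Then there are $\alpha_i,\beta_i\in\C^*$ such that $\alpha_i\beta_i=\kappa_i$ and
\[
 \sum_i\alpha_it_i^a=\sum_i\beta_it_i^a=0\qquad\text{for }0\le a<b.
\]
Such a polynomial $C$ always exists if $M\ge2b+1$.
\end{lemma}

\begin{proof}
Factor $C=C_1C_2$, with both factors of degree at most $M-1-b$. Put $\alpha_i=C_1(t_i)/P'(t_i)$ and $\beta_i=C_2(t_i)/P'(t_i)$. The sums vanish by \eqref{eq:res}, since $t^aC_j$ has degree at most $M-2$. If $M\ge2b+1$, then $M-1\le2(M-1-b)$, and $C$ is given by Lagrange interpolation.
\end{proof}

\section{Quadrics in many variables}\label{many}

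We need two bounds, one for small and one for large exponents. The first is an explicit form of the construction with symmetric powers that Flavi, Jelisiejew and Micha{\l}ek use for border rank in \cite{FJM}.

\begin{lemma}\label{lem:simplex}
The form $q_n^s$ is a real linear combination of at most $\binom{n+s+1}{s}$ powers of real linear forms.
\end{lemma}

\begin{proof}
Let $p_0,\dots,p_n\in\R^n$ be the vertices of a regular simplex centered at the origin. The power series $\psi=\sum_i\exp(\ell_{p_i})-(n+1)$ has lowest term $cq_n$ with $c>0$. It is a combination of $n+2$ exponentials of linear forms, so $\psi^s$ is a combination of at most $\binom{n+s+1}{s}$ such exponentials. Now take the homogeneous part of degree $2s$.
\end{proof}

The second bound comes from Newton interpolation on nested sets of nodes, as in the rules of Smolyak \cite{Smo} and Genz \cite{Gen}. We apply it to the invariants of a product of dihedral groups, and we place the first two nodes on the mirrors.

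\begin{proposition}\label{prop:nested}
Let $k=\lfloor n/2\rfloor$ and let $N\ge2$ be even. Then $q_n^s$ has a real decomposition whose length is at most the coefficient of $x^{2s}$ in
\[
 H(x)=\left(\frac{N(1+x^{2N})}{(1-x^N)(1-x^2)}\right)^{k}\frac1{(1-x)^{n-2k}}.
\]
\end{proposition}

\begin{proof}
Put $d=2s$. Let $G=D_N^k$ act on $k$ disjoint pairs of coordinates, with invariants $R_j,Y_j$. Let $B$ be the polynomial ring generated by $R_1,\dots,R_k$, and also by $\xi_n$ if $n$ is odd, with the grading induced from $T$. Then $T^G=B[Y_1,\dots,Y_k]$.

Choose distinct numbers $y_0=1$, $y_1=-1$ and $y_2,y_3,\ldots\in(-1,1)$. For $a\in\N^k$, where $\N=\{0,1,\dots\}$, let $|a|=\sum a_j$ and
\[
 \pi_a=\prod_{j=1}^k\ \prod_{0\le i<a_j}\bigl(Y_j-y_iR_j^{N/2}\bigr).
\]
These polynomials form a basis of $T^G$ over $B$, so
\[
 T_d^G=\bigoplus_a\pi_aB_{d-N|a|}.
\]
Let $X_a\subseteq\R^n$ be the set where $R_j>0$ and $Y_j=y_{a_j}R_j^{N/2}$ for all $j$. On $X_a$ the $R_j$ take arbitrary positive values, and $\xi_n$ is unrestricted if $n$ is odd. So no nonzero element of $B$ vanishes on $X_a$. Hence we can choose a set $\Gamma_a\subseteq X_a$ of $\dim B_{d-N|a|}$ points such that restriction to $\Gamma_a$ is injective on $B_{d-N|a|}$.

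The polynomial $\pi_a$ has no zero on $X_a$, and $\pi_{a'}$ vanishes on $X_a$ unless $a'\le a$ componentwise. Let $h=\sum\pi_ah_a\in T_d^G$ be nonzero, and let $a$ be minimal with $h_a\ne0$. Then $h=\pi_ah_a$ on $\Gamma_a$, so $h$ does not vanish identically there. Thus $\bigcup\Gamma_a$ is apolar to every functional on $T_d^G$.

The orbit of a point of $X_a$ has at most $N^k2^{\nu(a)}$ elements, where $\nu(a)$ is the number of indices with $a_j\ge2$. Lemma~\ref{lem:average} gives a real decomposition of length at most
\[
 N^k\sum_a2^{\nu(a)}\dim B_{d-N|a|}.
\]
This is the stated coefficient, because $1+z+2z^2+2z^3+\dots=(1+z^2)/(1-z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{A}]
Assume first that $s\ge50n$. Put $d=2s$, $D=n-1$ and $x=d/(d+D)$. Then $\delta=-\log x$ is smaller than $1/100$, so there is an even $N$ with $h=N\delta\in[0.64,0.66]$. We have $H(x)=\theta^k(1-x)^{-n}$, where
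\[
 \theta=N\,\frac{1-x}{1+x}\cdot\frac{1+x^{2N}}{1-x^N}
 \le\frac{h}{1-\exp(-h)}\cdot\frac{1+\exp(-2h)}{2}.
\]
Here we used $(1-x)/(1+x)=\tanh(\delta/2)\le\delta/2$. The first factor on the right increases with $h$ and the second decreases. Evaluating them at $0.66$ and at $0.64$ gives $\theta<1.367\cdot0.640<7/8$.

The coefficient of $z^d$ in $H(z)$ is a sum of distinct coefficients of $(1-z^2)H(z)$ in degrees at most $d$, and the latter series has nonnegative coefficients. So the coefficient is at most
\[
 x^{-d}(1-x^2)H(x)\le2\theta^k\,\frac{(d+D)^{d+D}}{d^dD^D}\le6\sqrt n\,\theta^k\binom{d+D}{D}.
\]
The last step uses Stirling's bounds $\sqrt{2\pi j}\,(j/\mathrm e)^j\le j!\le\mathrm e\sqrt j\,(j/\mathrm e)^j$ and $\mathrm e^2<3\sqrt{2\pi}$. Since $\binom{d+D}{D}=n\,g(n,d)$, this is the bound in \ref{A}. The function $6n^{3/2}(7/8)^{(n-1)/2}$ is smaller than $1$ at $n=140$ and decreases from there on.

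It remains to treat $n\ge140$ and $2\le s<50n$. By Lemma~\ref{lem:simplex},
\[
 \frac{\rank(q_n^s)}{g(n,2s)}\le\frac{n(1+s/n)^2}{\Pi(s)},\qquad\text{where}\quad\Pi(s)=\prod_{i=1}^{n-1}\frac{2s+i}{s+i}.
\]
If $s\le n$, the numerator is at most $4n$, while $\Pi(s)\ge\Pi(2)=(n+2)(n+3)/12>4n$. If $n<s<50n$, the numerator is at most $51^2n$, while $\Pi(s)\ge(3/2)^{n-1}>51^2n$.
\end{proof}

\section{Forms with a circle of symmetries}\label{circle}

In Proposition~\ref{prop:nested} the points are fixed in advance, so each orbit contributes only one parameter. For small $n$ this is too wasteful, and we must also let the points move. The functionals that arise need not be general, so we look for bounds that hold for every functional.

For a finite set $A\subseteq\Z^e$, let $L(A)$ be the space of Laurent polynomials with exponents in $A$. Consider the map
\[
 \Phi_{A,r}\colon\bigl(\C\times(\C^*)^e\bigr)^r\longrightarrow L(A)^*=\C^A,\qquad
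 (w_i,p_i)_i\longmapsto\Bigl(\sum_{i=1}^rw_ip_i^a\Bigr)_{a\in A}.
\]

\begin{definition}
A \emph{regular zero} is a zero of $\Phi_{A,r}$ at which the differential is surjective. We denote by $\rho(A)$ the least $r$ for which a regular zero exists, and we set $\rho(\emptyset)=0$.
\end{definition}

Part (iii) of the next lemma is the familiar remark that a homogeneous map with a regular zero is surjective; see \cite{Uni} for a recent use of it in a Waring problem. Part (ii) is a toric degeneration, of the kind used for dimensions of secant varieties in \cite{Dra} and \cite{LP}.

\begin{lemma}\label{lem:rho}
The number $\rho(A)$ is finite and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $A'$ is contained in a translate of $A$, then $\rho(A')\le\rho(A)$. Moreover $\rho(\{0\}\times A)=\rho(A)$.
\item If an affine function $h\colon\Z^e\to\Z$ is negative on $A_1$ and positive on $A_2$, then $\rho(A_1\cup A_2)\le\rho(A_1)+\rho(A_2)$.
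\item Every functional on $L(A)$ has an apolar set of at most $\rho(A)$ points in $(\C^*)^e$. This set can be chosen disjoint from a given hypersurface.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A translation of $A$ is absorbed by multiplying each $w_i$ by a monomial in $p_i$. Omitting coordinates of the target preserves regular zeros, and so does adding or removing a variable on which the map does not depend.

(ii) Let $A=A_1\cup A_2$, and let $\Phi'=\Phi_{A,\rho(A_1)}$ and $\Phi''=\Phi_{A,\rho(A_2)}$, in separate sets of variables. For $\varepsilon\in\C$ define a map $\Psi_\varepsilon$ with components
\[
 \Psi_{\varepsilon,a}=
 \begin{cases}
 \Phi'_a+\varepsilon^{-h(a)}\Phi''_a&\text{if }a\in A_1,\\
 \varepsilon^{h(a)}\Phi'_a+\Phi''_a&\text{if }a\in A_2.
 \end{cases}
\]
All exponents of $\varepsilon$ are positive, and $\Psi_0$ has a regular zero. By the implicit function theorem, so does $\Psi_\varepsilon$ for small $\varepsilon\ne0$. Up to rescaling the coordinates of the target, the components of $\Psi_\varepsilon$ are $\Phi'_a+\varepsilon^{-h(a)}\Phi''_a$ for all $a\in A$. Since $h$ is affine, the factor $\varepsilon^{-h(a)}$ is absorbed by rescaling the weights and translating the points of $\Phi''$. This proves (ii). A set with one element has $\rho=1$, as one sees by taking $w_1=0$. So finiteness follows from (ii) by induction.

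(iii) Multiplying all $p_i$ by one element of the torus rescales the coordinates of the target. Hence there is a regular zero whose points avoid the hypersurface. The image of a small neighborhood of it contains a neighborhood of $0$. Rescaling the weights then gives every functional.
\end{proof}

We write $[j]=\{0,\dots,j-1\}$. For the rest of this section we fix $e\ge3$ and put
\[
 \eta_1=e+1,\qquad
 \eta_2=\begin{cases}24/5&\text{if }e=3,\\ e+2&\text{if }e\ge4.\end{cases}
\]

\begin{lemma}\label{lem:box}
Let $l\in\{1,2\}$. For each $m\ge1$ there is a box $E_m\subseteq\Z^e$, whose sides contain between $m$ and $(e+2)m$ lattice points, such that
\[
 \rho\bigl([l]\times E_m\bigr)\le(1+o(1))\,\frac{l\,|E_m|}{\eta_l}\qquad\text{as }m\to\infty.
\]
\end{lemma}

\begin{proof}
Define
\[
 (k,r)=\begin{cases}
 (e+1,\,2^{e-1})&\text{if }l=1,\\
 (3,\,5)&\text{if }l=2\text{ and }e=3,\\
 (e+2,\,2^e)&\text{if }l=2\text{ and }e\ge4,
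 \end{cases}
\]
and
\[
 Q=[l]\times[2]^{e-1}\times[k],\qquad Q_0=[l]\times\{1\}^{e-1}\times\{1,\dots,k-1\}.
\]
In each case $|Q|=\eta_lr\le(e+l)r$ and $|Q_0|=l(k-1)<r$.

Let $\Gamma\subseteq(\C^*)^{1+e}$ consist of $r$ general points. The space $L(Q)$ is the space of forms of multidegree $(1,\dots,1,k-1)$ on $(\pr^1)^{e+l-1}$. This multidegree is not among the exceptions of Theorem~\ref{thm:LP}: it is $(1,1,3)$ if there are three factors, and $k-1\ge2$ in all cases. So no nonzero element of $L(Q)$ is singular at every point of $\Gamma$. On the other hand, the evaluations at any $|Q_0|$ points of $\Gamma$ form a basis of $L(Q_0)^*$. As $r>|Q_0|$, each point occurs in some linear relation. A general relation
\begin{equation}\label{eq:relation}
 \sum_{p\in\Gamma}w_p\ev_p=0\qquad\text{on }L(Q_0)
\end{equation}
therefore has all $w_p\ne0$.

Let $E_m=\{1,\dots,2m-1\}^{e-1}\times\{1,\dots,km-1\}$. Let $Z$ be the preimage of $\Gamma$ under the \'etale map
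\[
 \pi(y,z_1,\dots,z_e)=(y,z_1^m,\dots,z_e^m),
\]
and give each point of $Z$ the weight of its image. We claim that these $rm^e$ weighted points are a regular zero for $[l]\times E_m$.

Every $f\in L([l]\times E_m)$ can be written as
\[
 f=\sum_{c\in[m]^e}z^c\cdot(f_c\circ\pi),\qquad\text{with }f_c\in L(Q)\text{ and }f_0\in L(Q_0).
\]
The terms with $c\ne0$ sum to zero over each fiber of $\pi$, and \eqref{eq:relation} annihilates the term with $c=0$. So we have a zero. Since the weights are nonzero, $f$ annihilates the image of the differential if and only if $f$ is singular at all points of $Z$. The space of such $f$ is stable under the covering group of $\pi$, so it contains each summand $z^c(f_c\circ\pi)$ of $f$. Then each $f_c$ is singular at all points of $\Gamma$, and so $f=0$. This proves the claim. Finally, $l\,|E_m|=(1+o(1))\,|Q|\,m^e=(1+o(1))\,\eta_l\,rm^e$.
\end{proof}

For $j\in\Z$ let $\Delta_j=\{a\in\N^e:2a_1+a_2+\dots+a_e\le j\}$. This set is empty for $j<0$, and it has $j^e/(2\cdot e!)+O(j^{e-1})$ elements as $j\to\infty$.

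\begin{corollary}\label{cor:simplex}
Let $l\in\{1,2\}$. As $d\to\infty$ we have, uniformly for $i\le j\le d$,
\[
 \rho\bigl([l]\times(\Delta_j\setminus\Delta_i)\bigr)\le\frac{l}{\eta_l}\bigl(|\Delta_j|-|\Delta_i|\bigr)+o(d^e).
\]
\end{corollary}

\begin{proof}
Cut $\Z^e$ by hyperplanes parallel to the coordinate hyperplanes into translates of $E_m$, with $m=\lfloor\sqrt d\rfloor$. The boxes that meet $\Delta_j\setminus\Delta_i$ without being contained in it cover $O(md^{e-1})$ lattice points. Now apply Lemma~\ref{lem:rho}(ii) repeatedly, and then Lemma~\ref{lem:rho}(i) and Lemma~\ref{lem:box} to each nonempty piece.
\end{proof}

Theorem~\ref{thm:main}\ref{B} is a special case of the following statement.

\begin{theorem}
For each $n\ge5$ there is a constant $c_n<1$ such that every form $F\in\C[x_1^2+x_2^2,x_3,\dots,x_n]$ of sufficiently large degree $d$ has rank at most $c_n\,g(n,d)$.
\end{theorem}

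\begin{proof}
Put $e=n-2$. Fix an even integer $K\ge4$, and let $N$ be the least even integer larger than $d/K$. Let $G=D_N$ act on the first two coordinates. Then $T^G=B[Y]$, where $B=\C[R,\xi_3,\dots,\xi_n]$. Setting $\xi_n=1$ identifies $B_j$ with $L(\Delta_j)$, and it identifies $T^G_{d-2N}$ with $L(A)$, where
\[
 A=\bigcup_{a=2}^{K-1}\{a-2\}\times\Delta_{d-aN}.
\]
Put $Y_+=Y+R^{N/2}$ and $Y_-=Y-R^{N/2}$. We construct a set apolar to $\lambda=\lambda_F|_{T_d^G}$ in three steps. Points are specified by the values of the invariants, and are then lifted to $\C^n$.

First, by Lemma~\ref{lem:rho}(iii), the functional $h\mapsto\lambda(Y_+Y_-h)$ on $T_{d-2N}^G$ equals $\sum w_i\ev_{p_i}$ for at most $\rho(A)$ points at which $Y_+Y_-\ne0$. Then
\[
 \lambda_1=\lambda-\sum_i\frac{w_i}{(Y_+Y_-)(p_i)}\ev_{p_i}
\]
vanishes on $Y_+Y_-T_{d-2N}^G$.

Second, the functional $h\mapsto\lambda_1(Y_-h)$ factors through $(T^G/(Y_+))_{d-N}=B_{d-N}$. It has an apolar set of at most $\rho(\Delta_{d-N})$ points with $Y_+=0$ and $R\ne0$. At these points $Y_-\ne0$. Subtracting their evaluations in the same way, we get a functional $\lambda_2$ that vanishes on $Y_-T_{d-N}^G$.

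Third, $\lambda_2$ factors through $(T^G/(Y_-))_d=B_d$. So it has an apolar set of at most $\rho(\Delta_d)$ points with $Y_-=0$.

The points of the last two steps lie on mirrors. By Lemma~\ref{lem:average},
\[
 \rank(F)\le N\bigl(\rho(\Delta_d)+\rho(\Delta_{d-N})+2\rho(A)\bigr).
\]
Cut $A$ into the pairs of layers $a=2j,\,2j+1$. One more hyperplane cuts such a pair into translates of
\[
 [2]\times\Delta_{d-(2j+1)N}\qquad\text{and}\qquad[1]\times\bigl(\Delta_{d-2jN}\setminus\Delta_{d-(2j+1)N}\bigr).
\]
Let $\mu_a=(1-a/K)^e$, and put
\[
 \Sigma_0=\mu_2+\mu_4+\dots+\mu_{K-2},\qquad\Sigma_1=\mu_3+\mu_5+\dots+\mu_{K-1}.
\]
We have $|\Delta_{d-aN}|=\mu_ad^e/(2\cdot e!)+o(d^e)$ and $g(n,d)\sim d^{e+1}/(e+2)!$. Lemma~\ref{lem:rho} and Corollary~\ref{cor:simplex} now give $\rank(F)\le(\gamma_K+o(1))\,g(n,d)$, uniformly in $F$, where
\[
 \gamma_K=\frac{(e+1)(e+2)}{2K}\left(\frac{\mu_0+\mu_1+2(\Sigma_0-\Sigma_1)}{e+1}+\frac{4\Sigma_1}{\eta_2}\right).
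\]
It remains to find $K$ with $\gamma_K<1$.

If $e=3$, take $K=8$. Then $512(\mu_0+\mu_1)=855$, $512\,\Sigma_0=288$ and $512\,\Sigma_1=153$, so $\gamma_8=8175/8192$.

If $e\ge4$, let $K\to\infty$. The trapezoidal and midpoint rules for $\int_0^1(1-t)^e\,dt$ give
\[
 \Sigma_0=\frac{K}{2(e+1)}-\frac12+O(K^{-1}),\qquad\Sigma_1=\frac{K}{2(e+1)}-1+O(K^{-1}).
\]
Therefore
\[
 \gamma_K=1+\frac{3(e+2)-4(e+1)}{2K}+O(K^{-2})=1-\frac{e-2}{2K}+O(K^{-2}),
\]
which is smaller than $1$ for large $K$.
\end{proof}

\section{Quaternary quadrics}\label{quaternary}

Lemma~\ref{lem:box} requires $e\ge3$, so the case $n=4$ needs a separate argument. Here a direct construction is available.

Let $(u_1,v_1)$ and $(u_2,v_2)$ be the coordinates of Section~\ref{prelim} on the two coordinate planes, and let $R_j=u_jv_j$. The torus $\mathrm{SO}(2)^2$ acts on a monomial of degree $2s$ with a weight $(k_1,k_2)$ such that $k_1+k_2$ is even. We label this weight by
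\[
 \omega=\bigl((k_1+k_2)/2,\ (k_1-k_2)/2\bigr).
\]
This identifies the character group of $\mathrm{SO}(2)^2/\{\pm1\}$ with $\Z^2$. Let $\chi_\omega$ be the monomial of least degree with this weight. Its degree is $|k_1|+|k_2|=2\|\omega\|$, where $\|\cdot\|$ is the maximum norm, and $\chi_\omega\chi_{-\omega}=R_1^{|k_1|}R_2^{|k_2|}$. The corresponding weight space of $T_{2s}$ consists of the products of $\chi_\omega$ with the forms of degree $s-\|\omega\|$ in $R_1,R_2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{C}]
Put $a=s+1-b$, $\omega_1=(a,b)$ and $\omega_2=(b,-a)$. Let $G\subseteq\mathrm{SO}(2)^2$ be the common kernel of $\omega_1$ and $\omega_2$. Then $G/\{\pm1\}$ has order $a^2+b^2$. The weights that are trivial on $G$ are the vectors $(ia+jb,\,ib-ja)$ with $i,j\in\Z$. Such a vector has norm at least $a+b>s$ if $ij\ne0$, and also $2a>s$. So only the weights $0,\pm\omega_1,\pm\omega_2$ can occur in $T_{2s}^G$.

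We work on the complex quadric $R_1+R_2=1$ and put $t=R_1$. There the invariants of weight $0$ are the polynomials in $t$ of degree at most $s$. Those of weight $\pm\omega_j$ are the products of $\chi_{\pm\omega_j}$ with the polynomials in $t$ of degree less than $b$. The functional $\Lambda$ is $\int_0^1dt$ on the first space, and it is zero on the others.

Let $t_i\in(0,1)$ and $w_i>0$ be the nodes and weights of the Gauss quadrature on $[0,1]$ with $M=\lfloor s/2\rfloor+1$ nodes. It is exact in degree $2M-1\ge s$. The fiber $t=t_i$ of the quadric is a torus with coordinates $u_1,u_2$. On this fiber each product $\chi_{\omega_j}\chi_{-\omega_j}$ is a nonzero constant $c_{ij}$. Since $\omega_1$ and $\omega_2$ are linearly independent, the pair $(\chi_{\omega_1},\chi_{\omega_2})$ takes every value in $(\C^*)^2$ there.

As $M\ge2b+1$, we can apply Lemma~\ref{lem:factor} to $\kappa_i=w_i^2c_{ij}$, for $j=1$ and for $j=2$. Call the resulting numbers $\alpha_{ij}$ and $\beta_{ij}$. Choose $p_i$ in the fiber over $t_i$ with $w_i\chi_{\omega_j}(p_i)=\alpha_{ij}$ for $j=1,2$. Then $w_i\chi_{-\omega_j}(p_i)=\beta_{ij}$, and so $\Lambda=\sum w_i\ev_{p_i}$ on $T_{2s}^G$. Lemma~\ref{lem:average} gives $\rank(q_4^s)\le M(a^2+b^2)$. This number is asymptotic to $5s^3/16$, while $g(4,2s)\sim s^3/3$.
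\end{proof}

For example, $q_4^{13}$ has rank at most $910$, and the generic rank in degree $26$ is $914$.

\section{Ternary quadrics}\label{ternary}

In this section $K\ge2$ is a power of $2$ and $s=6K-1$. We use the coordinates $u,v$ and $z=\xi_3$, and the group $G$ of rotations of order $s$ about the $z$-axis. We look for $4K$ orbits which, together with the three fixed points of $G$ in $\pr^2$, are apolar to $\Lambda$.

On the quadric $uv+z^2=1$ we put $t=uv/4$, so that $z^2=1-4t$. The mean value of $t^l$ on the sphere is
\[
 m_l=\int_0^1\Bigl(\frac{1-z^2}{4}\Bigr)^ldz=\frac{l!^2}{(2l+1)!}.
\]
Let
\[
 f=\sum_{l\ge1}m_lt^{-l}\qquad\text{and}\qquad\varphi=t^{6K-3}(1-4t).
\]
For a polynomial $P=\sum_{i=0}^{4K}p_it^i$ we write $Pf=W+V$, where $W$ is a polynomial and $V=O(t^{-1})$. We impose the conditions
\begin{equation}\label{eq:HP}
 V=O(t^{-2K}),\qquad\res\bigl(t^j\varphi f\,(W-V)\bigr)=0\quad\text{for }0\le j\le2K.
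\end{equation}
This is a problem of Hermite--Pad\'e type, consisting of $4K$ linear equations for the coefficients of $P$.

\begin{proposition}\label{prop:linear}
Suppose that $P$ has degree $4K$, satisfies \eqref{eq:HP}, has simple roots and is coprime to $\varphi W$. Then $\rank(q_3^s)\le4Ks+3$.
\end{proposition}

\begin{proof}
The space $T_{2s}^G$ is the sum of the weight spaces of weights $0$, $\pm s$ and $\pm2s$ for the rotations about the $z$-axis. On the quadric, the first one consists of the polynomials in $t$ of degree at most $s$. Since $s$ is odd, those of weight $\pm s$ have bases $u^szt^a$ and $v^szt^a$ with $0\le a<3K$. Those of weight $\pm2s$ are spanned by $u^{2s}$ and $v^{2s}$.

In this basis, the evaluations at the three coordinate points $(u,v,z)=(0,0,1)$, $(1,0,0)$ and $(0,1,0)$ are the functionals dual to $t^0$, $u^{2s}$ and $v^{2s}$. These points are fixed by $G$ in $\pr^2$. By Lemma~\ref{lem:average}, it suffices to find $4K$ points $(u_i,v_i,z_i)$ on the quadric and weights $w_i$ such that, with $t_i=u_iv_i/4$,
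\begin{align}
 \sum_iw_it_i^l&=m_l&&\text{for }1\le l\le s,\label{eq:zero}\\
 \sum_iw_iu_i^sz_it_i^a=\sum_iw_iv_i^sz_it_i^a&=0&&\text{for }0\le a<3K.\label{eq:side}
\end{align}

Let the $t_i$ be the roots of $P$. They differ from $0$ and $1/4$. Choose $z_i$ with $z_i^2=1-4t_i$, and put
\[
 w_i=\frac{W(t_i)}{t_iP'(t_i)}\ne0.
\]
We have $W/P=f-V/P=f+O(t^{-6K})$. By \eqref{eq:res}, the left side of \eqref{eq:zero} is $\res(t^{l-1}W/P)$, which equals $m_l$ for $1\le l\le6K-1$.

Next, from $W^2-V^2=Pf(W-V)$ we get
\[
 \frac{W^2}{P}=f\,(W-V)+O(t^{-8K}).
\]
For $j\le2K$ the polynomial $t^j\varphi$ has degree at most $8K-2$. So \eqref{eq:HP} gives $\res(t^j\varphi W^2/P)=0$ for $0\le j\le2K$. Let $C$ be the remainder of $4^s\varphi W^2$ modulo $P$. Then $C/P=O(t^{-2K-2})$, that is, $\deg C\le2K-2$.

Put $\kappa_i=w_i^2z_i^2(4t_i)^s\ne0$. Then $\kappa_iP'(t_i)^2=4^s\varphi(t_i)W(t_i)^2=C(t_i)$. Hence Lemma~\ref{lem:factor} applies with $M=4K$ and $b=3K$. Choose $u_i$ with $w_iu_i^sz_i=\alpha_i$, and let $v_i=4t_i/u_i$. Then $w_iv_i^sz_i=\beta_i$, and \eqref{eq:side} holds.
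\end{proof}

The system \eqref{eq:HP} certainly has a nonzero solution. We verify the other hypotheses of Proposition~\ref{prop:linear} with a $2$-adic Newton polygon, a tool that Wahab applied to Legendre polynomials in \cite{Wah}. A $2$-adic integer will be called even if it lies in $2\Z_2$, and odd otherwise.

\begin{lemma}\label{lem:2adic}
The system \eqref{eq:HP} has a solution with coefficients in $\Q\cap\Z_2$ such that $p_{4K-1}=1$, all other coefficients are even, and $p_0\equiv p_{4K}\equiv2\pmod4$.
\end{lemma}

\begin{proof}
By Legendre's formula, the $2$-adic valuation of $m_l$ is minus the sum of the binary digits of $l$. Put $\nu_l=4Km_l$. Since $K$ is a power of $2$, we have:
\begin{itemize}
\item $\nu_l\in\Z_2$ for $1\le l\le8K-2$;
\item for $1\le l\le6K-1$, the number $\nu_l$ is odd exactly when $l=4K-1$ or $l=6K-1$;
\item $\nu_{6K-2}\equiv2\pmod4$.
\end{itemize}

We first write \eqref{eq:HP} in coordinates. For $P=t^i$ we have $W-V=\sum_{l\le i}m_lt^{i-l}-\sum_{l>i}m_lt^{i-l}$. So for $b\ge i$,
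\begin{align*}
 \res\bigl(t^bf\,(W-V)\bigr)&=\sum_{l=1}^im_lm_{i+b+1-l}-\sum_{l=i+1}^{i+b}m_lm_{i+b+1-l}\\
 &=-\sum_{l=i+1}^bm_lm_{i+b+1-l},
\end{align*}
by the symmetry $l\mapsto i+b+1-l$. Put
\[
 S(i,b)=\sum_{l=i+1}^b\nu_l\,\nu_{i+b+1-l}.
\]
As $6K-3\ge4K$, the system \eqref{eq:HP} becomes
\begin{alignat*}{3}
 &(\mathrm I_j)\quad&&\sum_{i=0}^{4K}p_i\,\nu_{i+j+1}=0,&&0\le j\le2K-2,\\
 &(\mathrm{II}_j)\quad&&\sum_{i=0}^{4K}p_i\bigl(S(i,6K-3+j)-4S(i,6K-2+j)\bigr)=0,\quad&&0\le j\le2K.
\end{alignat*}
Only indices $l\le8K-2$ occur, so all coefficients lie in $\Z_2$.

Modulo $2$, the terms of $S(i,b)$ cancel in pairs, apart from the middle term $\nu_{(i+b+1)/2}^2$, which is present when $i+b$ is odd. For $b=6K-3+j$ its index is $3K-1+(i+j)/2\le6K-1$. So $S(i,6K-3+j)$ is odd exactly when $i+j=2K$ or $(i,j)=(4K,2K)$. Thus the left sides of the equations reduce modulo $2$ to the following linear forms:
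\begin{alignat*}{4}
 &(\mathrm I_j)\colon\ &&p_{4K-2-j}\quad(j<2K-2),\qquad&&(\mathrm I_{2K-2})\colon\ &&p_{2K}+p_{4K},\\
 &(\mathrm{II}_j)\colon\ &&p_{2K-j}\quad(j<2K),&&(\mathrm{II}_{2K})\colon\ &&p_0+p_{4K}.
\end{alignat*}
These $4K$ forms are linearly independent, and none of them involves $p_{4K-1}$. So there is a unique rational solution with $p_{4K-1}=1$, and its other coefficients are even $2$-adic integers.

Now we work modulo $4$. For $i\ne4K-1$, a multiple $cp_i$ with $c\in\Z_2$ is congruent to $p_i$ if $c$ is odd, and to $0$ if $c$ is even. Hence $(\mathrm I_{2K-2})$ gives
\[
 \nu_{6K-2}+p_{2K}+p_{4K}\equiv0\pmod4.
\]
Let $6K-3\le b\le8K-3$. In each term of $S(4K-1,b)$ both indices are at least $4K$, and their sum is at most $12K-3$. So the smaller index lies between $4K$ and $6K-2$, and the corresponding factor is even. The terms come in equal pairs, apart from a possible square. Therefore $S(4K-1,b)\equiv0\pmod4$. The equations $(\mathrm{II}_0)$ and $(\mathrm{II}_{2K})$ now give
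\[
 p_{2K}\equiv0\qquad\text{and}\qquad p_0+p_{4K}\equiv0\pmod4.
\]
Since $\nu_{6K-2}\equiv2$, we conclude that $p_{4K}\equiv p_0\equiv2\pmod4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{D}]
Put $K=2^{m-1}$, and let $P$ be the polynomial of Lemma~\ref{lem:2adic}. It has degree $4K$, and its Newton polygon has vertices $(0,1)$, $(4K-1,0)$ and $(4K,1)$. So over $\Q_2$ we have
\[
 P=p_{4K}\,(t-\tau)\,E,
\]
where $\tau$ has valuation $-1$ and $E$ is a monic Eisenstein polynomial of degree $4K-1$. In particular $E$ is irreducible, $P$ has simple roots, and neither $0$ nor $1/4$ is a root of $P$. Thus $P$ is coprime to $\varphi$.

We show that $P$ is coprime to $W$. If $t-\tau$ divides $W$, then dividing $Pf=W+V$ by $t-\tau$ shows that $Ef$ is a polynomial plus $O(t^{-2K-1})$. Write $E=\sum\epsilon_it^i$. The coefficient of $t^{-2K}$ in $4KEf$ is
\[
 \sum_{i=0}^{4K-1}\epsilon_i\,\nu_{i+2K}\equiv\nu_{6K-1}\not\equiv0\pmod2,
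\]
a contradiction. If $E$ divides $W$, then in the same way the coefficient of $t^{-1}$ in $(t-\tau)f$ vanishes. This gives $\tau=m_2/m_1=1/5$, whose valuation is $0$, again a contradiction.

The polynomials $P$ and $W$ have rational coefficients, so all these properties also hold over $\C$. Proposition~\ref{prop:linear} gives
\[
 \rank(q_3^s)\le4Ks+3=\frac{2s(s+1)}{3}+3.
\]
Since $g(3,2s)=(s+1)(2s+1)/3$, the right side equals $g(3,2s)-(s-8)/3$. This is smaller than $g(3,2s)$, because $s\ge11$.
\end{proof}

\end{document}
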